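\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sem}{\setminus}

\title{A short analysis of the primal-dual method\\
for edge-covering pliable set families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The primal-dual algorithm of Williamson, Goemans, Mihail, and Vazirani [STOC 1993]
computes a $2$-approximate min-cost edge cover of an uncrossable set family.
Bansal, Cheriyan, Grout, and Ibrahimpur [ICALP 2023] discovered that its ratio
remains constant on the wider class of $\gamma$-pliable families, and
Nutov [MFCS 2025] brought the constant down to $7$.
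We give a short, self-contained proof of this bound.
We partition the laminar family of witness sets into chains, at most one per core,
and count edge ends in each chain separately.
The same count yields Nutov's other two bounds: ratio $6$ for sparse
$\gamma$-pliable families, and $6-\frac{1}{\beta+1}$ if they are also $\beta$-crossing.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set of nodes. An edge {\bf covers} a set $S\subseteq V$ if exactly
one of its ends is in $S$, and $d_J(S)$ is the number of edges of an edge set $J$ that
cover $S$. We call $J$ a {\bf cover} of a set family $\FF$ if $d_J(S)\ge 1$ for every
$S\in\FF$. Many network design problems take the following form.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\underline{\sc Set Family Edge Cover}\\
{\em Input:} A graph $(V,E)$, edge costs $c_e\ge 0$, and a family $\FF$ of subsets
of $V$ covered by $E$.\\
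{\em Output:} A cheapest cover $J\subseteq E$ of $\FF$.
\end{minipage}}
\end{center}

The {\bf cores} of a family are its minimal members; ``minimal'' always refers to
inclusion. The sets of $\FF$ left uncovered by an edge set $J$ form the
{\bf residual family} $\FF^J$. As usual, we access $\FF$ through a polynomial time
procedure that, given $J$, lists the cores of $\FF^J$.

The primal-dual approach to this problem goes back to Agrawal, Klein, and
Ravi~\cite{AKR} and to Goemans and Williamson~\cite{GW}. The version with reverse delete
is due to Williamson, Goemans, Mihail, and Vazirani (WGMV)~\cite{WGMV}, who proved
ratio $2$ for uncrossable families. Bansal, Cheriyan, Grout, and
Ibrahimpur (BCGI)~\cite{BCGI} introduced the following larger class.

\begin{definition}
The {\bf corners} of two sets $A,B$ are $A\cap B$, $A\cup B$, $A\sem B$, and $B\sem A$.
The sets $A,B$ {\bf cross} if none of $A\cap B$, $A\sem B$, $B\sem A$, $V\sem(A\cup B)$
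is empty. A family $\FF$ with $\emptyset,V\notin\FF$ is {\bf pliable} if it contains at
least two of the four corners of any two of its members.
It is {\bf $\gamma$-pliable} if, in addition, every residual family $\FF'$ of $\FF$
(including $\FF$ itself) satisfies:
\begin{itemize}
\item[$(\gamma)$] Whenever a core $C$ of $\FF'$ crosses two members $S'\subset S$ of
$\FF'$, we have $S\sem(S'\cup C)\in\FF'\cup\{\emptyset\}$.
\end{itemize}
\end{definition}

For $\gamma$-pliable families, BCGI bounded the ratio of the WGMV algorithm by $16$.
The bound was lowered to $10$ by Nutov~\cite{N10}, to $8$ by Bansal~\cite{B}, and
to $7$ by Nutov~\cite{N7}, who also gave examples indicating that $7$ is tight for this
algorithm. Our purpose is to give a simpler proof of the last result.

\begin{theorem}[\cite{N7}]\label{t:1}
On $\gamma$-pliable families, the WGMV algorithm is a $7$-approximation algorithm for
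{\sc Set Family Edge Cover}.
\end{theorem}

Call $\FF$ {\bf sparse} if, in each of its residual families, no member is crossed by two
cores. Call it {\bf $\beta$-crossing} if, in each of its residual families, no core
crosses more than $\beta$ pairwise disjoint members. A few more lines give the second
theorem of~\cite{N7}, whose first part is also due to Bansal~\cite{B}.

\begin{theorem}[\cite{B,N7}]\label{t:2}
On sparse $\gamma$-pliable families the WGMV algorithm has approximation ratio $6$.
On those that are also $\beta$-crossing it has ratio $6-\frac{1}{\beta+1}$.
\end{theorem}

For the cuts of size $<k$ of a graph, and more generally for strongly pliable families,
smaller ratios are known. Simmons, Bansal, and Cheriyan~\cite{SBC} proved ratio $5$ for
the WGMV algorithm, and Nutov and Koren~\cite{NK} simplified that analysis and obtained
$4.542$ by a different algorithm. These arguments use sparsity and a strengthening of
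$(\gamma)$, neither of which is assumed in Theorem~\ref{t:1}.

To our knowledge, the only earlier proof of Theorem~\ref{t:1} is the one in~\cite{N7}.
It works in the tree of a laminar family of witness sets. It shortcuts certain paths of
this tree, sorts the paths of weight at least $3$ into four types, determines how two such
paths can lie one above the other, and then moves weight between them.
Theorem~\ref{t:2} takes a further induction with tokens.
We replace all these steps by one count (Lemma~\ref{l:chain}).
The point is to let a chain run \emph{through} the branching sets of the tree, at a price
of $2$ for each. The chains can then be treated independently, and the count is the same
for all of them. We also do not need the preprocessing that makes every edge cover a core.

The surrounding framework is not new. The reduction in Lemma~\ref{l:red} is from~\cite{WGMV}.
The laminar witness family, and the use of $(\gamma)$ at its sets with one child, are
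from~\cite{BCGI}. The black and white colors follow~\cite{N7}, and the facts in
Lemmas~\ref{l:core} and~\ref{l:white} appear, in similar form, in~\cite{N10,N7}.
Splitting a rooted tree into paths by selecting children is a standard device.
We prove everything that we use, apart from weak LP duality.

Section~\ref{s:alg} recalls the algorithm and reduces its analysis to an inequality about
minimal covers. Section~\ref{s:7} proves Theorem~\ref{t:1}, and
Section~\ref{s:6} proves Theorem~\ref{t:2}.

\section{The algorithm and its witness families}\label{s:alg}

The natural LP relaxation of the problem and its dual are
\begin{align*}
&\min\Big\{\sum_{e\in E}c_ex_e \;:\; x\ge 0,\
   \sum_{e\text{ covers }S}x_e\ge 1\ \text{ for all } S\in\FF\Big\},\\
&\max\Big\{\sum_{S\in\FF}y_S \;:\; y\ge 0,\
   \sum_{S\text{ covered by }e}y_S\le c_e\ \text{ for all } e\in E\Big\}.
\end{align*}
An edge is {\bf tight} if its dual constraint is an equality.
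The WGMV algorithm starts from $J=\emptyset$ and $y=0$.

{\bf Phase 1.} While $\FF^J\neq\emptyset$, increase $y_C$ at the same rate for all cores
$C$ of $\FF^J$ until an edge covering one of them is tight, and put this edge in $J$.

{\bf Phase 2.} Scan $J$ from the newest edge to the oldest, discarding each edge whose
removal leaves a cover of $\FF$. Return the remaining edges.

The algorithm runs in polynomial time and keeps $y$ feasible.

\begin{lemma}[\cite{WGMV}]\label{l:red}
Suppose that $\sum_{C\in\CC}d_I(C)\le\rho|\CC|$ whenever $I$ is a minimal cover of a
residual family of $\FF$ and $\CC$ is the set of cores of that residual family.
Then the WGMV algorithm has approximation ratio $\rho$ on $\FF$.
\end{lemma}

\begin{proof}
Let $J$ be the output. Let $J_i$ be the set of edges chosen before iteration $i$ of
Phase~1, let $\CC_i$ be the set of cores of $\FF^{J_i}$, and let $\varepsilon_i$ be the
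amount by which their variables grow in this iteration.
Phase~2 scans the edges of $I_i=J\sem J_i$ while all of $J_i$ is still present, so $I_i$
is a minimal cover of $\FF^{J_i}$. Also $d_J(C)=d_{I_i}(C)$ for $C\in\CC_i$.
As the edges of $J$ are tight,
\[
c(J)=\sum_{S\in\FF}y_S\,d_J(S)=\sum_i\varepsilon_i\sum_{C\in\CC_i}d_{I_i}(C)
\le\rho\sum_i\varepsilon_i|\CC_i|=\rho\sum_{S\in\FF}y_S .
\]
By weak duality, the last sum is at most the optimal cost.
\end{proof}

An edge that covers neither $A$ nor $B$ covers none of their corners, so residual families
inherit pliability. They inherit $(\gamma)$, sparsity, and the $\beta$-crossing property
by definition. Theorem~\ref{t:1} therefore reduces to the following inequality.

\begin{lemma}\label{l:main}
If $\FF$ is $\gamma$-pliable, $\CC$ is its set of cores, and $I$ is a minimal cover of
$\FF$, then $\sum_{C\in\CC}d_I(C)\le 7|\CC|$.
\end{lemma}

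We need two known facts about pliable families.

\begin{lemma}\label{l:core}
In a pliable family $\FF$, a core $C$ that meets a set $S\in\FF$ is contained in $S$ or
crosses $S$. Distinct cores are disjoint.
\end{lemma}

\begin{proof}
If $C$ meets $S$ and $C\not\subseteq S$, then $C\cap S$ and $C\sem S$ are proper subsets
of $C$, so they are not in $\FF$. Hence $S\sem C$ and $S\cup C$ are in $\FF$.
Thus $S\sem C\ne\emptyset$ and $S\cup C\ne V$, so $C$ crosses $S$.
Moreover, $S$ is not a core, as it properly contains $S\sem C$.
\end{proof}

Two sets {\bf overlap} if they meet and neither contains the other, and a family is
{\bf laminar} if no two of its members overlap. Given a cover $I$ of $\FF$, a
{\bf witness} for $e\in I$ is a set of $\FF$ covered by $e$ and by no other edge of $I$.
A cover is minimal exactly when each of its edges has a witness.
The next lemma is due to BCGI. We include a proof built on their uncrossing step;
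see~\cite{NK} for another short proof.

\begin{lemma}[\cite{BCGI}]\label{l:lam}
If $I$ is a minimal cover of a pliable family $\FF$, then one can choose a witness for
each edge of $I$ so that the chosen sets form a laminar family.
\end{lemma}

\begin{proof}
We begin with two observations about overlapping sets $A,B$.

(a) {\em A corner of $A,B$ does not overlap $A$, or $B$, or any set $X$ that overlaps
neither $A$ nor $B$.}
This is clear for $A$ and $B$. If $X$ contains one of $A,B$, then it contains the other,
and hence every corner. Otherwise $X$ is inside or disjoint from each of $A,B$, and hence
inside or disjoint from each corner.

(b) {\em If $A,B$ are witnesses for distinct edges $e,f$, then some corner is a witness
for $e$ or for $f$.}
The corners covered by $e$ are $\{A\cap B,\,B\sem A\}$ or $\{A\cup B,\,A\sem B\}$, and
those covered by $f$ are $\{A\cap B,\,A\sem B\}$ or $\{A\cup B,\,B\sem A\}$.
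So only one corner is covered by both edges, and by pliability some other corner is
in $\FF$. This corner is covered by $I$, but by no edge other than $e,f$, so it is a witness.

Now use induction on $|I|$, the case $I=\emptyset$ being trivial. Fix $f\in I$.
Then $I\sem\{f\}$ is a minimal cover of $\FF^{\{f\}}$, so it has a laminar family
$\LL$ of witnesses. Take a witness $B$ for $f$ that overlaps the fewest members of $\LL$,
and let $\GG$ consist of the sets in $\FF^{\{f\}}$ that do not overlap $B$.
The family $\GG$ is pliable: for overlapping pairs this follows from (a), and
nested or disjoint sets are two of their own corners.

Every $e\in I\sem\{f\}$ has a witness in $\GG$. Indeed, suppose that its witness $A\in\LL$
overlaps $B$. By (a), each corner of $A,B$ overlaps fewer members of $\LL$ than $B$ does,
so it is not a witness for $f$. By (b), some corner is a witness for $e$, and it lies
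in $\GG$. Thus $I\sem\{f\}$ is a minimal cover of $\GG$. By induction it has a laminar
family of witnesses in $\GG$, to which we add $B$.
\end{proof}

\section{Ratio 7 for $\gamma$-pliable families (Theorem~\ref{t:1})}\label{s:7}

Let $\FF,\CC,I$ be as in Lemma~\ref{l:main}, and let $\LL$ be a laminar family of
witnesses given by Lemma~\ref{l:lam}. The {\bf children} of $S\in\LL$ are the maximal
members of $\LL$ properly contained in $S$, and $S$ is their {\bf parent}.
Let $R(S)$ be the set of nodes of $S$ that lie in no child of $S$.
The edge witnessed by $S$ covers no other member of $\LL$. So it has one end in $R(S)$,
and if $S$ has a parent $S^+$, then its other end is in $R(S^+)$.

Call an end of an edge $e\in I$ {\bf active} if it lies in a core that does not contain
the other end of $e$. Ends of different edges count as different, even if they are at the
same node. As the cores are disjoint, $\sum_{C\in\CC}d_I(C)$ is the number of active ends.

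A set $S\in\LL$ is {\bf black} if some core is contained in $S$ but in no child of $S$,
and {\bf white} otherwise. A core makes at most one set black, so there are at most $|\CC|$
black sets. Every white set has a child, because every set of $\FF$ contains a core.

For each white set, select one of its children as its {\bf heir}.
Linking each white set to its heir partitions $\LL$ into {\bf chains}
\[
P=(S_0\subset S_1\subset\dots\subset S_k),\qquad k\ge 0,
\]
where $S_0$ is black, $S_1,\dots,S_k$ are white, and $S_{i-1}$ is the heir of $S_i$.
Let $w(P)$ be the number of active ends of the $k+1$ edges witnessed by the sets of $P$.
Let $t(P)$ be the number of white sets of $P$ that have at least two children.

\begin{lemma}\label{l:chain}
Every chain $P$ satisfies $w(P)\le 5+2t(P)$.
\end{lemma}

This implies Lemma~\ref{l:main}. Say that a chain is {\bf hanging} if its largest set has
a white parent. Let $p$ be the number of chains and $q$ the number of hanging chains.
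A white set with at least two children has a child other than its heir, and this child is
the largest set of a hanging chain. Also, each chain has its own black set. Hence
\begin{equation}\label{e:count}
\sum_P t(P)\le q\le p\le|\CC| ,
\end{equation}
and so
\[
\sum_{C\in\CC}d_I(C)=\sum_P w(P)\le 5p+2q\le 7|\CC| .
\]

It remains to prove Lemma~\ref{l:chain}. Property $(\gamma)$ enters only through the
next lemma.

\begin{lemma}\label{l:white}
Let $S$ be a white set and $C$ a core.
\begin{enumerate}
\item[(i)] If $C$ meets $R(S)$ or crosses a child of $S$, then $C$ crosses $S$.
\item[(ii)] If $S$ has only one child and $C$ crosses this child, then $R(S)\subseteq C$
and no other core crosses $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The core $C$ meets $S$ and is contained in no child of $S$. As $S$ is white,
$C\not\subseteq S$, and Lemma~\ref{l:core} applies.

(ii) Let $S'$ be the child, so $R(S)=S\sem S'\ne\emptyset$. By (i), $C$ crosses both $S'$
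and $S$. If $S\sem(S'\cup C)$ were non-empty, then by $(\gamma)$ it would be in $\FF$ and
would contain a core, making $S$ black. Hence $R(S)\subseteq C$.
Now let $C'$ be any core that crosses $S$. If $C'$ meets $S'$, then it crosses $S'$ by
Lemma~\ref{l:core}, and so it contains $R(S)$ by what we just proved.
Otherwise $C'$ meets $S\sem S'=R(S)$. In both cases $C'$ meets $C$, so $C'=C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:chain}]
Write $t=t(P)$, and let $a_ib_{i+1}$ be the edge witnessed by $S_i$, with $a_i\in S_i$.
Then $b_i,a_i\in R(S_i)$ for $1\le i\le k$, and the ends to be counted are
\[
a_0,\quad \underbrace{b_1,\,a_1}_{R(S_1)},\quad \underbrace{b_2,\,a_2}_{R(S_2)},\quad
\dots,\quad \underbrace{b_k,\,a_k}_{R(S_k)},\quad b_{k+1}.
\]
By Lemma~\ref{l:white}(i), for $1\le i\le k$,
\begin{equation}\label{e:up}
\text{a core that meets $R(S_i)$ or crosses $S_i$ crosses all of $S_i,\dots,S_k$.}
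\end{equation}
So if no core crosses any of $S_1,\dots,S_k$, then only $a_0$ and $b_{k+1}$ can be active,
and $w(P)\le 2$.

Otherwise, let $j\ge 1$ be the first index such that some core $C$ crosses $S_j$, and let
\[
M=\{i: j<i\le k \text{ and $S_i$ has only one child}\}.
\]
By (\ref{e:up}), the only candidates for active ends are $a_0$, $b_{k+1}$, and the ends
$b_i,a_i$ with $j\le i\le k$. This range of indices consists of $j$, the members of $M$,
and at most $t$ others. So there are at most $4+2t+2|M|$ candidates, and we are done if
$M=\emptyset$.

Let $m=\max M$. By (\ref{e:up}), $C$ crosses $S_j,\dots,S_k$. Hence
Lemma~\ref{l:white}(ii) shows that $b_i,a_i\in C$ for all $i\in M$, and that $C$ is the
only core crossing $S_m$. By (\ref{e:up}) again, $C$ is the only core that meets
$R(S_1)\cup\dots\cup R(S_m)$. An end in this union is therefore inactive whenever the
other end of its edge is in $C$. This rules out the candidates
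\[
a_{i-1}\ \ (i\in M)\qquad\text{and}\qquad b_{i+1}\ \ (i\in M\sem\{m\}).
\]
These are $2|M|-1$ different ends, so
$w(P)\le(4+2t+2|M|)-(2|M|-1)=5+2t$.
\end{proof}

Lemma~\ref{l:main} and Theorem~\ref{t:1} are now proved.

\section{Smaller ratios for sparse families (Theorem~\ref{t:2})}\label{s:6}

We keep the notation of Section~\ref{s:7} and assume that $\FF$ is also sparse.
By Lemma~\ref{l:red}, it suffices to improve the constant in Lemma~\ref{l:main}.
Sparsity rules out one more end in each hanging chain.

\begin{lemma}\label{l:hang}
Every hanging chain $P$ satisfies $w(P)\le 4+2t(P)$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{l:chain} already gives this bound, except when $j$ exists and
$M\ne\emptyset$. In that case let $S_{k+1}$ be the parent of $S_k$.
Whether $m<k$ or $m=k$, the set $S_{m+1}$ is white and $b_{m+1}\in R(S_{m+1})$.
By Lemma~\ref{l:white}(i), $S_{m+1}$ is crossed by $C$ and by any core that contains
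$b_{m+1}$. By sparsity, such a core can only be $C$. Since $a_m\in C$, the candidate
$b_{m+1}$ is inactive as well.
\end{proof}

Call a member of $\LL$ {\bf crossed} if some core crosses it, and let $h$ be the number of
hanging chains that have a crossed member. The other $q-h$ hanging chains have $w(P)\le 2$,
as we saw in the proof of Lemma~\ref{l:chain}.
Lemmas~\ref{l:chain} and~\ref{l:hang}, together with (\ref{e:count}), give
\begin{equation}\label{e:h}
\sum_{C\in\CC}d_I(C)\le 5(p-q)+4h+2(q-h)+2q=5p+2h-q\le 5|\CC|+h .
\end{equation}
Since $h\le|\CC|$, this proves ratio $6$.

Finally, suppose that $\FF$ is also $\beta$-crossing. So far the heirs were arbitrary,
and we now choose them to make $h$ small. Let $\LL^*$ be the set of members of $\LL$ that
are crossed or contain a crossed member, and choose each heir in $\LL^*$ whenever possible.
Under the parent relation, $\LL^*$ is a forest. Its leaves are pairwise disjoint crossed
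sets; let $\mu$ be their number.

If a chain is counted by $h$, then its largest set is in $\LL^*$, and the heir of that
set's parent is a different child in $\LL^*$. Hence
\[
h\le\sum_{S\text{ non-leaf of }\LL^*}
\big(\text{number of children of $S$ in $\LL^*$}-1\big)\le\mu .
\]
We bound $\mu$ as in~\cite{N7}. Pick a core inside each leaf of $\LL^*$.
These $\mu$ cores are distinct and cross none of the leaves. So every leaf is crossed by
one of the other $|\CC|-\mu$ cores, each of which crosses at most $\beta$ leaves.
Thus $\mu\le\beta(|\CC|-\mu)$, that is, $\mu\le\frac{\beta}{\beta+1}|\CC|$.
Now (\ref{e:h}) gives
\[
\sum_{C\in\CC}d_I(C)\le\Big(5+\frac{\beta}{\beta+1}\Big)|\CC|
=\Big(6-\frac{1}{\beta+1}\Big)|\CC| ,
\]
which completes the proof of Theorem~\ref{t:2}.

\end{document}
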